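# A short proof of exponential convergence to the Hawking state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drouot proved that the state of a massive scalar field outside a collapsing star in Schwarzschild–de Sitter spacetime converges exponentially fast to the Hawking state. We give a short, elementary proof based on one energy estimate and one resolvent identity. It removes the assumption that the cosmological constant is small, allows any initial temperature, and gains half a derivative in the remainder.

## 1. The theorem

### Setting

Fix $M,\Lambda,m>0$ with $9M^2\Lambda<1$. Let $f=1-2M/r-\Lambda r^2/3$, with positive roots $r_-<3M<r_+$, and put $\kappa_\pm=|f_r(r_\pm)|/2$. We abbreviate $\kappa=\kappa_-$. With $dx=dr/f$, the metric is $f(dt^2-dx^2)-r^2d\omega^2$. Near $x=\pm\infty$, both $r$ and $fe^{2\kappa_\pm|x|}$ are smooth positive functions of $e^{-2\kappa_\pm|x|}$, up to the value $0$.

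Let $L=-\Delta_{S^2}$. A function $\Phi$ solves $(\Box+m^2)\Phi=0$ exactly when $\phi=r\Phi$ solves
$$\phi_{tt}-\phi_{xx}+W\phi=0,\qquad W=f\,(L/r^2+f_r/r+m^2).\tag{1}$$

The surface of the star is $x=z(t)$, $t\ge0$. Here $z$ is smooth, $z_0=z(0)<0$, $-1<dz/dt\le0$, and
$$z(t)=-t-Ae^{-2\kappa t}+O(e^{-4\kappa t}),\qquad A>0.$$
This expansion may be differentiated.

Fix smooth $u_0,u_1$ supported in $|x|\le R$. For $T>R$, let $\phi$ solve (1) in $\{0\le t\le T,\ x\ge z(t)\}$, vanish on the surface, and have Cauchy data $(ru_0,ru_1)$ at $t=T$.

Let $\Sigma=[z_0,\infty)\times S^2$, and let $H$ be the Dirichlet realization of $-\partial_x^2+W$ on $L^2(\Sigma,dx\,d\omega)$. It is nonnegative and injective (§4). For $0<\beta\le\infty$ define the quadratic forms
$$Q_\beta(h_0,h_1)=\langle h_0,H^{1/2}\coth(\beta H^{1/2})h_0\rangle+\langle h_1,H^{-1/2}\coth(\beta H^{1/2})h_1\rangle,$$
$$q_\beta(F)=\langle F,|D|\coth(\beta|D|)F\rangle_{L^2(\mathbb R\times S^2)},\qquad D=-i\partial_x .$$
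The initial state at temperature $1/(2\beta)$ has generating functional $\exp(-Q_\beta/2)$.

We suppress $\omega$ and write primes for $x$-derivatives. The symbol $\partial^\alpha$ denotes any product of time derivatives, radial derivatives $\partial_x$, and rotation fields of $S^2$. Implicit constants never depend on $T$. By splitting into real and imaginary parts, we may take the data real.

**Theorem.** There is $\nu=\nu(M,\Lambda,m)>0$ with the following property. For all $u_0,u_1$ as above there are smooth functions $F_\pm(y,\omega)$, vanishing for $y\le-R$ and $O(e^{-\nu y})$ with all derivatives, for which (a) and (b) hold. Set
$$B_T(x)=\begin{cases}F_-\big(T+\kappa^{-1}\ln(-x/A)\big),&x<0,\\0,&x\ge0,\end{cases}\qquad g_T(x)=F_+(T-x)-B_T(x).$$

**(a)** The smooth functions $\varepsilon_0=\phi(0)-g_T$ and $\varepsilon_1=\phi_t(0)-g_T'$ satisfy
$$\|\varepsilon_0\|_{H^1(\Sigma)}+\|\langle x\rangle\varepsilon_1\|_{L^2(\Sigma)}\lesssim e^{-\nu T},\qquad |\partial^\alpha\varepsilon_j|\lesssim e^{-\nu T-\kappa_+x}\quad(x\ge0).$$

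**(b)** For every $0<\beta\le\infty$,
$$\tfrac12Q_\beta\big(\phi(0),\phi_t(0)\big)=q_\beta(F_+)+q_{\pi/\kappa_-}(F_-)+O(e^{-\nu T}).$$

### Previous results

Hawking [11] predicted the effect, and Fredenhagen and Haag [8] derived it under assumptions on the asymptotics of the field. Bachelot [2, 3] proved it for a reflecting star in Schwarzschild spacetime, without a rate. Häfner [10] treated fermions on rotating black holes. For later work in other settings see [1, 16, 17].

The result reproved here is due to Drouot [6], and I know of no other proof of it. His Theorem 1 is (a) with $H^{1/2}\times H^{-1/2}$ remainders near the star. His Theorem 2 is (b) for $\beta=\pi/\kappa_+$ and small $\Lambda$. In his notation,
$$u=\phi/r,\qquad u_-^*=-F_-/r_-,\qquad u_+^*(y)=F_+(-y)/r_+,\qquad\gamma_0=-1/A.$$
The difference $(r^{-1}-r_+^{-1})F_+(T-x)$ obeys the remainder bounds in (a). His horizon functionals equal $\exp(-q_{\pi/\kappa_\pm}(F_\pm))$, so exponentiating (b) gives his formula
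$$\mathbb E_{\mathrm H_0,\kappa_+/2\pi}[u(0),u_t(0)]=\prod_\pm\mathbb E^\pm_{D_x^2,\kappa_\pm/2\pi}[u_\pm^*,D_xu_\pm^*]\cdot\big(1+O(e^{-\nu T})\big).$$
I compute $W$ from the metric and orient $u_+^*$ as finite propagation speed requires. The arXiv text of [6] has misprints at these two points.

### What is new

The main contribution is the proof.

1. In [6] the reflection is treated with fractional Sobolev estimates, an eikonal coordinate, a toy model, a WKB parametrix and a two-parameter cutoff. We observe that, although the energy of $\phi(0)$ can grow like $e^{\kappa T}$, its difference from the moving mirror solution [9, 3] has *small* energy. One ordinary energy estimate therefore suffices (§3).
2. In [6] the quantum step requires a zero-resonance analysis, operator monotonicity, and four separate limits with their cross terms. One identity, (12) below, replaces these. It does not need a pointwise positive potential, which is the reason for the restriction on $\Lambda$ in [6].
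3. The proof in [6] quotes exponential decay on the eternal black hole from the microlocal literature. We use the same fact (Proposition 1), and prove it by elementary means in the appendix.

No result of [6] is used. We assume only textbook analysis, including existence, uniqueness, smoothness and finite propagation speed for linear wave equations with a Dirichlet condition on a timelike boundary [13, Chs. 23–24]. Our proof uses spherical symmetry, which the method of [6] seeks to avoid, although its theorems concern the same symmetric spacetime.

## 2. Radiation fields

**Proposition 1** (cf. [5, 15, 7, 18]). There is $\nu=\nu(M,\Lambda,m)>0$ such that every solution $\psi(s,x)$ of (1) on $\mathbb R^2\times S^2$ with $C_c^\infty$ data satisfies
$$|\partial^\alpha\psi(s,x)|\lesssim e^{-\nu(s-|x|)},\qquad s\ge0.$$

Let $\psi$ have data $(ru_0,-ru_1)$ at $s=0$. It vanishes for $s\ge0$, $s-|x|\le-R$. We may therefore decrease $\nu$, and we assume $2\nu<\min(\kappa_-,\kappa_+)$.

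**Lemma 2.** There are $F_\pm$, with the support and decay stated in the theorem, such that
$$\big|\partial^\alpha\big(\psi(s,x)-F_\pm(s-|x|)\big)\big|\lesssim e^{-2\kappa_\pm|x|-\nu(s-|x|)}\qquad(s\ge0,\ \pm x\ge0).\tag{2}$$

*Proof.* We treat $x\ge0$; the other side is symmetric. The function $\eta=\psi_s+\psi_x$ satisfies $\eta_s-\eta_x=-W\psi$, so
$$\partial^\alpha\eta(s,x)=\partial^\alpha\eta(0,x+s)-\int_0^s\partial^\alpha(W\psi)(s-\sigma,x+\sigma)\,d\sigma .$$
The first term vanishes unless $x+s\le R$. The integrand is $O(e^{-2\kappa_+x-\nu(s-x)-2(\kappa_+-\nu)\sigma})$. Hence $\partial^\alpha\eta$ is bounded by the right side of (2). Define
$$F_+(s-x)=\lim_{\sigma\to\infty}\psi(s+\sigma,x+\sigma)=\psi(s,x)+\int_0^\infty\eta(s+\sigma,x+\sigma)\,d\sigma .$$
The bound on $\eta$ gives (2). The support and decay of $F_+$ follow from those of $\psi$. ∎

## 3. The reflection: proof of (a)

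Use the null coordinates
$$v=t+x,\qquad U=-Ae^{-\kappa(t-x)}.$$
Along the surface, both have positive $t$-derivative and equal $-Ae^{-2\kappa t}+O(e^{-4\kappa t})$. So the surface is a graph $U=\theta(v)$ over $z_0\le v<0$, with
$$\theta'>0,\qquad\theta'(v)=1+O(|v|),\qquad\theta(v)=v+O(v^2),\qquad|\theta(v)|\asymp|v|.\tag{3}$$

By finite propagation speed, $\phi(t,x)=\psi(T-t,x)$ for $v\ge0$. At $t=0$, (2) therefore gives (a) on $x\ge0$.

The part of the exterior with $v\le0$ and $t\ge0$ is the bounded triangle
$$\Omega=\{z_0\le v\le0,\ \ -Ae^{\kappa v}\le U\le\theta(v)\}.$$
Its sides are $v=0$, the surface, and $t=0$. Since $\phi=0$ for $t-x\ge T+R$, we may extend $\phi$ by zero to $\Omega\cap\{t>T\}$. It then vanishes near the corner $U=v=0$. Dividing (1) by $4\kappa|U|$ gives
$$\phi_{Uv}+a(1+L)\phi+b\phi=0,\qquad a=\frac{f}{4\kappa|U|r^2}.$$
Because $e^{2\kappa x}=e^{\kappa v}|U|/A$, the functions $a,b$ are smooth on the closed triangle and $a>0$ there. Neither they nor $\Omega$ depend on $T$.

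**The error.** Write $B=B_T$ and $\delta=\nu/\kappa<1/2$. The decay of $F_-$ gives
$$|\partial_U^j\partial_\omega^\alpha B(U)|\lesssim e^{-\nu T}|U|^{-\delta-j}.\tag{4}$$
Subtract the moving mirror solution:
$$w=\phi-B(U)+B(\theta(v)).$$
Then $w$ vanishes on the surface and near the corner. The subtracted terms are annihilated by $\partial_U\partial_v$, so
$$w_{Uv}+a(1+L)w+bw=S,\qquad|S|\lesssim e^{-\nu T}\big(|U|^{-\delta}+|v|^{-\delta}\big).\tag{5}$$
On $v=0$, $t\le T$, we have $w=\psi(T-t,x)-F_-(T-t-|x|)$ and $|U|=Ae^{-2\kappa|x|}$. Also $U\partial_U=(\partial_x-\partial_t)/(2\kappa)$. So (2) gives
$$|w|+|\nabla_\omega w|+|w_U|\lesssim e^{-\nu T}|U|^{-\delta}\qquad\text{on }v=0.\tag{6}$$
Since $\delta<1/2$, the right sides of (5) and (6) are $O(e^{-\nu T})$ in $L^2$.

**The energy estimate.** Fix $N>\sup\theta'$ and put
$$I=\int_{S^2}Nw_U^2+a\,(w^2+|\nabla_\omega w|^2),\qquad J=\int_{S^2}w_v^2+Na\,(w^2+|\nabla_\omega w|^2).$$
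Multiply (5) by $2(Nw_U+w_v)$ and integrate over $S^2$:
$$\begin{aligned}I_v+J_U&=\int_{S^2}(Na_U+a_v)(w^2+|\nabla_\omega w|^2)+2(S-bw)(Nw_U+w_v)\\&\ge-C(I+J)-\int_{S^2}S^2 .\end{aligned}$$
Now multiply by $\rho=e^{C(U+v)}\asymp1$ and integrate over $\Omega$:
$$\int_{t=0}\rho\,(J+\kappa|U|I)\,dv\le\int_{v=0}\rho I\,dU+\int_{U=\theta(v)}\rho\,(J-\theta'I)\,dv+\int_{\Omega\times S^2}\rho S^2 .$$
On the surface, $w=0$ and $w_v=-\theta'w_U$. Hence $J-\theta'I=\theta'(\theta'-N)\int_{S^2}w_U^2\le0$ there. On $t=0$ we have $|U|\asymp1$. By (5) and (6),
$$\|w(0)\|_{H^1}+\|w_t(0)\|_{L^2}\lesssim e^{-\nu T}\qquad\text{on }[z_0,0]\times S^2 .$$

On this set, $B(U)$ and $F_+(T-x)$ are $O(e^{-\nu T})$ with all derivatives. The Cauchy data of $B(\theta(v))$ are $(B\circ\theta,(B\circ\theta)')$. Finally, by (3), (4) and the mean value theorem,
$$|(B\circ\theta-B)'|\le|\theta'-1|\,|B'\circ\theta|+|B'\circ\theta-B'|\lesssim e^{-\nu T}|x|^{-\delta}.$$
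By (4), the same bound holds for $B\circ\theta-B$ and its angular derivatives. So $\|B\circ\theta-B\|_{H^1}\lesssim e^{-\nu T}$, which proves (a). ∎

## 4. The thermal form

**Lemma 3.** For $h_0\in H_0^1(\Sigma)$, $\langle x\rangle h_1\in L^2(\Sigma)$, and real $g\in C_c^\infty((z_0,\infty)\times S^2)$,
$$Q_\beta(h_0,h_1)^{1/2}\lesssim\|h_0\|_{H^1}+\|\langle x\rangle h_1\|,\tag{7}$$
$$|Q_\beta(g,g')-2q_\beta(g)|\lesssim\|g\|\,\|e^{-\kappa_+x}(1+L)g\|.\tag{8}$$

*Proof.* For $h\in C_c^\infty((z_0,\infty)\times S^2)$, integration by parts gives
$$\langle h,Hh\rangle=\int|h'-fh/r|^2+f\,\big(r^{-2}|\nabla_\omega h|^2+m^2|h|^2\big).\tag{9}$$
Since $f^2/r^2\lesssim m^2f$, this controls $\|h'\|^2$. Hardy's inequality gives $\|\langle x\rangle^{-1}h\|\lesssim\|h'\|$. Thus, on the form domain and uniformly in $k\ge0$,
$$\|h'\|+k\|h\|+(1+k)\|\langle x\rangle^{-1}h\|\lesssim\|(H+k^2)^{1/2}h\|.$$
In particular $H$ is injective. By duality, $G_k=(H+k^2)^{-1}$ satisfies, uniformly in $k>0$,
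$$\|G_k^{1/2}(kg+g')\|\lesssim\|g\|,\qquad\|G_k^{1/2}h\|\lesssim(1+k)^{-1}\|\langle x\rangle h\|.\tag{10}$$

As in [6], we expand $\coth$ in partial fractions:
$$\frac{\coth\beta\lambda}{\lambda}=\int_{[0,\infty)}\frac{d\mu_\beta(k)}{\lambda^2+k^2},\qquad\mu_\beta=\frac1\beta\sum_{n\in\mathbb Z}\delta_{\pi|n|/\beta},\qquad d\mu_\infty=\frac2\pi\,dk.\tag{11}$$
Hence
$$Q_\beta(h_0,h_1)=\int\big(\langle h_0,HG_kh_0\rangle+\langle h_1,G_kh_1\rangle\big)\,d\mu_\beta(k).$$
The integrand at $k=0$ is the monotone limit as $k\downarrow0$, so uniform bounds for $k>0$ suffice. Note that $\int(1+k)^{-2}d\mu_\beta<\infty$. Estimate (7) now follows from (10) for $h_1$, and from $\lambda\coth\beta\lambda\le\lambda+1/\beta$ for $h_0$.

For (8), fix $k>0$ and solve $p'+kp=g$ by
$$p(x)=\int_{-\infty}^xe^{-k(x-y)}g(y)\,dy .$$
This function vanishes near $z_0$ and decays exponentially, so it lies in the domain of $H$. It satisfies $(H+k^2)p=kg-g'+Wp$. Therefore
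$$\begin{aligned}\langle g,HG_kg\rangle+\langle g',G_kg'\rangle&=\|g\|^2-\langle kg+g',G_k(kg-g')\rangle\\&=\|g\|^2-\langle kg+g',\,p-G_kWp\rangle\\&=2\langle g,p'\rangle+\langle kg+g',G_kWp\rangle.\end{aligned}\tag{12}$$
By Plancherel, $\langle g,p'\rangle=\langle g,D^2(D^2+k^2)^{-1}g\rangle$. By (11), its $\mu_\beta$-integral is $q_\beta(g)$.

The coefficients of $W$ are $O(e^{-2\kappa_+x})$ on $\Sigma$, so Young's convolution inequality gives
$$\|\langle x\rangle Wp\|\lesssim\|e^{-\kappa_+x}(1+L)p\|\le(k+\kappa_+)^{-1}\|e^{-\kappa_+x}(1+L)g\|.$$
By (10), the last term of (12) is at most $C(1+k)^{-2}\|g\|\,\|e^{-\kappa_+x}(1+L)g\|$ in absolute value. Integrating in $k$ proves (8). ∎

The Hawking temperature comes from the following classical identity ([11]; [2, Lemma II.6]).

**Lemma 4.** Let $F\in C_c^\infty(\mathbb R\times S^2)$ and $x_0>0$. Define $g(-x_0e^{\kappa y})=F(y)$, and $g(x)=0$ for $x\ge0$. Then $q_\infty(g)=q_{\pi/\kappa}(F)$.

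*Proof.* By Plancherel,
$$q_\infty(g)=\frac1{2\pi}\iint\frac{\|g(x_1)-g(x_2)\|^2_{L^2(S^2)}}{(x_1-x_2)^2}\,dx_1dx_2 .$$
Pairs of opposite sign contribute $\frac\kappa\pi\|F\|^2$. For negative pairs $x_i=-x_0e^{\kappa y_i}$,
$$\frac{dx_1dx_2}{(x_1-x_2)^2}=\kappa^2\sum_{n\ge1}ne^{-n\kappa|y_1-y_2|}\,dy_1dy_2 .$$
For $c>0$ we have $\int_{\mathbb R}|e^{i\xi y}-1|^2e^{-c|y|}dy=4\xi^2/(c(c^2+\xi^2))$. So $q_\infty(g)$ is the quadratic form in $F$ with Fourier multiplier
$$\frac\kappa\pi+\frac{2\kappa}\pi\sum_{n\ge1}\frac{\xi^2}{\xi^2+n^2\kappa^2}=\xi\coth(\pi\xi/\kappa).\qquad∎$$

## 5. Proof of (b)

Fix a smooth $\chi$ with $\chi=0$ for $x\le z_0/2$ and $\chi=1$ for $x\ge z_0/4$. Put
$$g_+=\chi\,F_+(T-\cdot),\qquad g_-=\chi B_T,\qquad g=g_+-g_-=\chi g_T .$$
These functions are smooth and compactly supported in $x>z_0$. By (4) and the decay of $F_+$,
$$\|g_+\|_{H^1}\lesssim1,\qquad\|g_+-F_+(T-\cdot)\|_{H^1(\mathbb R\times S^2)}+\|g_-\|+\|e^{-\kappa_+x}(1+L)g\|\lesssim e^{-\nu T}.$$

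Write $\approx$ for equality up to $O(e^{-\nu T})$. By (8), $\frac12Q_\beta(g,g')\approx q_\beta(g)$. We have $0\le|\xi|\coth\beta|\xi|-|\xi|\le1/\beta$. So the cross term in $q_\beta(g_+-g_-)$ is $O(\|g_+\|_{H^1}\|g_-\|)$, and
$$q_\beta(g)\approx q_\beta(g_+)+q_\beta(g_-)\approx q_\beta(F_+)+q_\infty(g_-).$$

By Lemma 4 with $x_0=Ae^{-\kappa T}$,
$$q_\infty(g_-)=q_{\pi/\kappa}(F_T),\qquad F_T(y)=\chi(-Ae^{\kappa(y-T)})\,F_-(y).$$
This cutoff has bounded derivative and equals $1$ for $y\le T-C$. Hence $\|F_T-F_-\|_{H^1}\lesssim e^{-\nu T}$, and
$$\tfrac12Q_\beta(g,g')\approx q_\beta(F_+)+q_{\pi/\kappa}(F_-).$$

Finally, $(1-\chi)g_T$ is $O(e^{-\nu T})$ with all derivatives on its compact support in $\Sigma$. Also $\phi(0)-g$ vanishes at $z_0$. By (a) and (7),
$$Q_\beta\big(\phi(0)-g,\ \phi_t(0)-g'\big)^{1/2}\lesssim e^{-\nu T}.$$
The triangle inequality for $Q_\beta^{1/2}$ proves (b). ∎

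## Appendix. Proof of Proposition 1

It suffices to prove, for every such solution,
$$\|\psi(t,x)\|_{L^2(S^2)}\lesssim e^{-\nu(t-|x|)},\qquad t\ge0.\tag{13}$$
Indeed, $\partial_t$ and the rotations preserve this class of solutions, and Sobolev embedding on $S^2$ gives pointwise bounds. The $x$-derivatives then follow from $\psi_{xx}=\psi_{tt}+W\psi$ and interpolation on unit intervals.

Multiply $\psi$ by a smooth function of $t$ equal to $0$ for $t\le-1$ and $1$ for $t\ge0$. Then $\psi$ becomes the forward solution of (1) with a source $S\in C_c^\infty$. We treat the spherical harmonics of degree $\ell\ge\ell_0$ together, and the finitely many others one at a time.

### Large $\ell$

The time function below, and the idea of commuting with a radial derivative along its level sets, are due to Holzegel–Kauffman [12] and Mavrogiannis [14]. We add a zeroth-order term to that derivative, which makes the key identity (15) exactly positive.

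Let $V=f/r^2$ and $V_0=V(3M)$. Since $V_r=-2(r-3M)/r^4$, the function
$$h=\operatorname{sgn}(r-3M)\sqrt{V_0-V}$$
is smooth, with $h_r>0$ and $h(r_\pm)=\pm\sqrt{V_0}$. Set
$$\tau=\sqrt{V_0}\,t-\int_0^xh\,dx=\sqrt{V_0}\,(t-|x|)+O(1).$$
Put $\Delta=r^2f$, $\zeta=r^2h$ and $\mathcal T=2\zeta\partial_r+\zeta_r$, so that $\zeta^2+\Delta=V_0r^4$. In the coordinates $(\tau,r,\omega)$, with a dot for $\partial_\tau$, the function $\Phi=\psi/r$ satisfies
$$\ddot\Phi+\mathcal T\dot\Phi-(\Delta\Phi_r)_r+(L+m^2r^2)\Phi=0\tag{14}$$
off the support of $S$. This operator is smooth and strictly hyperbolic in $\tau$ across $r=r_\pm$, where no characteristics enter. Hence $\Phi$ is smooth up to $r_\pm$, vanishes for $\tau\ll0$, and solves (14) for $\tau\gg0$.

We work in $L^2([r_-,r_+]\times S^2,dr\,d\omega)$. The only zero of $\zeta$ is the simple zero at $3M$. So, with $\gamma=\zeta_r(3M)$, the operators
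$$Y=\partial_r+\frac{\zeta_r-\gamma}{2\zeta},\qquad K=Y^*\Delta Y+1$$
have smooth coefficients; $Y^*$ is the formal adjoint. Since $\Delta(r_\pm)=0$, the operator $K$ is symmetric on smooth functions and $K\ge1$. Equation (14) becomes
$$\ddot\Phi+\mathcal T\dot\Phi+(K+L)\Phi=b\,\Phi$$
for a smooth function $b(r)$.

From $\mathcal T=2\zeta Y+\gamma$ we get $Y\mathcal T=(\mathcal T+2\zeta_r)Y$. Also $w\mathcal Tw=(\zeta w^2)_r$ and $2\zeta_r\Delta-\zeta\Delta_r=2V_0r^6h_r$. Therefore
$$\langle\mathcal Tw,Kw\rangle=\int2V_0r^6h_r\,(Yw)^2+\Big[\int_{S^2}\zeta w^2\Big]_{r_-}^{r_+}\gtrsim\|w\|^2+\|w_r\|^2.\tag{15}$$
For the last step, note that $\pm\zeta(r_\pm)>0$, and recover $w$ from $Yw$ and $w(r_+)$ by integrating in $r$.

Write $\|w\|_K^2=\langle w,Kw\rangle$, and define
$$E=\|\dot\Phi\|_K^2+\|K\Phi\|^2+\langle L\Phi,K\Phi\rangle,\qquad\tilde E=E+2\epsilon\langle\dot\Phi,K\Phi\rangle.$$
Then $|\tilde E-E|\le\epsilon E$, and for large $\tau$,
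$$\tfrac12\partial_\tau\tilde E=-\langle\mathcal T\dot\Phi,K\dot\Phi\rangle-\epsilon E+2\epsilon\|\dot\Phi\|_K^2-\epsilon\langle\mathcal T\dot\Phi,K\Phi\rangle+\langle b\Phi,K(\dot\Phi+\epsilon\Phi)\rangle.$$
By (15), $\langle\mathcal T\dot\Phi,K\dot\Phi\rangle$ controls $\|\dot\Phi\|_K^2+\|\mathcal T\dot\Phi\|^2$. Also $\|b\Phi\|_K\lesssim\|\Phi\|_K$. For a small fixed $\epsilon$, Cauchy–Schwarz gives
$$\partial_\tau\tilde E\le-\epsilon E+C\|\Phi\|_K^2,$$
where $\epsilon$ and $C$ depend only on $M,\Lambda,m$.

On harmonics of degree at least $\ell_0$ we have $\|\Phi\|_K^2\le\ell_0^{-2}E$. So for $\ell_0$ large, $E$ decays exponentially in $\tau$. Since $\Delta$ has simple zeros at $r_\pm$, Hardy's inequality gives $\|\Phi_r\|\lesssim\|(\Delta\Phi_r)_r\|\lesssim\|K\Phi\|$. Hence $\sup_r\|\Phi\|^2_{L^2(S^2)}\lesssim E$, and (13) follows.

### Fixed $\ell$

This is standard one-dimensional scattering (cf. [4]). Now $W$ is a real function with $|W|\lesssim e^{-2\kappa_0|x|}$, where $\kappa_0=\min\kappa_\pm$. For $\operatorname{Re}\sigma\ge-\kappa_0/2$, the equation $j''=(W+\sigma^2)j$ has solutions $j_\pm=e^{\mp\sigma x}n_\pm$, where
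$$n_+(x)=1+\int_x^\infty\frac{1-e^{-2\sigma(y-x)}}{2\sigma}\,W(y)\,n_+(y)\,dy$$
and $n_-$ is defined symmetrically. Iterating these Volterra equations shows that $n_\pm$ are holomorphic in $\sigma$. It also gives $n_\pm=1+O(\langle\sigma\rangle^{-1})$ and $n_\pm'=O(1)$ on every half-line $\pm x\ge-C$. So the Wronskian satisfies
$$\mathcal W(\sigma)=j_+j_-'-j_+'j_-=2\sigma+O(1).$$

Suppose $\mathcal W(\sigma)=0$ with $\operatorname{Re}\sigma\ge0$. Then $j=j_+$ is a multiple of $j_-$, and both possible cases are contradictory.

- If $\sigma\in i\mathbb R\setminus\{0\}$, the constant $\operatorname{Im}(\bar jj')$ has opposite signs at $\pm\infty$.
- If $\operatorname{Re}\sigma>0$ or $\sigma=0$, integration by parts as in (9) gives
$$\int|j'-fj/r|^2+f\big(\ell(\ell+1)/r^2+m^2\big)|j|^2+\sigma^2|j|^2=0.$$
Since $m>0$, this forces $\sigma^2<0$.

Hence $|\mathcal W|$ is bounded below on a half-plane $\operatorname{Re}\sigma\ge-\nu$, for some $0<\nu<\kappa_0/2$.

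Let $\hat S(\sigma,y)=\int e^{-\sigma t}S(t,y)\,dt$. It is entire in $\sigma$, rapidly decreasing in vertical strips, and compactly supported in $y$. For large $\sigma_0$,
$$\psi(t,x)=\frac1{2\pi i}\int_{\operatorname{Re}\sigma=\sigma_0}\int e^{\sigma(t-|x-y|)}\,\frac{n_+(\max(x,y))\,n_-(\min(x,y))}{\mathcal W(\sigma)}\,\hat S(\sigma,y)\,dy\,d\sigma .$$
Moving the contour to $\operatorname{Re}\sigma=-\nu$ gives (13). Taking the smallest of the finitely many rates proves Proposition 1. ∎
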